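\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\expE}{\mathbb{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Flame speeds of the G-equation]{Characterization of the flame speeds of the G-equation with incompressible random drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The G-equation with a stationary, ergodic, incompressible drift $AV$ is known to homogenize, and its effective Hamiltonian is the turbulent flame speed. We determine which functions of the direction and of the amplitude $A$ arise in this way. In every dimension $d\ge2$ and on every compact interval of amplitudes, the answer is given by four explicit conditions. In particular, the flame speed can decrease, and can jump, as the stirring gets stronger. When $d\ge3$, the characterization extends to all large amplitudes, for flame speeds that stay bounded away from the laminar speed. In the isotropic case, the energy spectrum of the flow can then be prescribed as well.
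\end{abstract}

\maketitle

\section{Introduction}

This paper is about the role of the amplitude $A>0$ in the limit $\epsilon\to0$ of the problem
\begin{gather}
u^\epsilon_t=\abs{Du^\epsilon}+A\,V\left(\frac{x}{\epsilon},\omega\right)\cdot Du^\epsilon,\quad t>0,\;\;x\in\R^d, \label{Geqn}\\
u^\epsilon(0,x)=u_0(x). \nonumber
\end{gather}
Here $V$ is a stationary, ergodic, divergence-free random field with mean zero, and $u_0$ is bounded and uniformly continuous. Nolen and Novikov \cite{NN} proved, for $d=2$ and under a growth condition on the stream function, that $u^\epsilon$ converges almost surely and locally uniformly to the solution of a deterministic equation
\[
\bar u_t=\bar H(D\bar u,A),\qquad \bar u(0,x)=u_0(x).
\]
Cardaliaguet and Souganidis \cite{CS} proved the same in every dimension, with no condition on a stream function. We find all the functions that can occur as $\bar H$.

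Equation (\ref{Geqn}), the G-equation, describes a thin flame that burns at unit (laminar) speed while it is carried by the flow $-AV$. For a unit vector $p$, the number $\bar H(p,A)$ is the turbulent flame speed. How it depends on the intensity and on the energy spectrum of the flow is a central question of turbulent combustion, and many competing formulas have been proposed \cite{Pet,Ro,XYR}. Homogenization shows that there is a well-defined function to look for. It leaves open which laws that function has to obey.

We work in the class of flows treated in \cite{CS}. Let $\{\pi_x\}_{x\in\R^d}$ be a measurable, measure-preserving, ergodic group action on a probability space $(\Omega,\mathcal F,\Pm)$. A field $V(x,\omega)=V(0,\pi_x\omega)$ is called {\em admissible} if, almost surely, $V$ and $DV$ are bounded and Lipschitz continuous and $\nabla\cdot V=0$, and if $\expE[V(0)]=0$. It is {\em nondegenerate} if there is no $p\neq0$ for which $V\cdot p=0$ almost surely. It is {\em invariant} under an orthogonal map $\Phi$ if $\Phi V(\Phi^{-1}x)$ has the same law as $V(x)$, and {\em isotropic} if this holds for every $\Phi$. Our main result is the following.

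\begin{theorem}\label{thm:main}
Let $d\ge2$, let $J=[A_0,A_1]\subset(0,\infty)$, and let $F:\R^d\times J\to\R$. There is a nondegenerate admissible flow with $\bar H=F$ on $\R^d\times J$ if and only if the following conditions hold:
\begin{itemize}
\item[(F1)] $F(p,A)$ is convex and positively homogeneous of degree one in $p$.
\item[(F2)] $F(p,A)>\abs{p}$ for $p\ne0$.
\item[(F3)] There is $M>0$ such that $F(p,A)/(1+MA)$ is nonincreasing in $A$, for every $p$.
\item[(F4)] $F(p,A)$ is right-continuous in $A$, for every $p$.
\end{itemize}
The flow can be chosen to be mixing, to have bounded derivatives of all orders, and to be invariant under every orthogonal $\Phi$ that satisfies $F(\Phi p,A)=F(p,A)$ for all $p$ and $A$.
\end{theorem}

The equality $\bar H=F$ is exact, and one flow serves for all directions and all amplitudes in $J$. For example, if $f>1$ is any nonincreasing right-continuous function on $J$, then $f(A)\abs{p}$ is the flame speed of a smooth isotropic flow. So stronger stirring can slow a flame, and the flame speed can be discontinuous at a dense set of amplitudes. When $A_0=A_1$, the theorem says that the possible limit shapes are exactly the convex bodies that contain the closed unit ball in their interior.

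Conditions (F1)--(F4) are also necessary on $[A_0,\infty)$. They remain sufficient there if (F2) holds with some uniformity.

\begin{theorem}\label{thm:half}
Let $A_0>0$, and let $F:\R^d\times[A_0,\infty)\to\R$ satisfy (F1), (F3) and (F4). Suppose that for some $c>0$
\be
F(p,A)\ge(1+c)\abs{p}\quad\text{if } d\ge3,\qquad F(p,A)\ge(1+cA)\abs{p}\quad\text{if } d=2. \label{uniform}
\ee
Then there is an admissible flow with $\bar H=F$ on $\R^d\times[A_0,\infty)$. It can be chosen to have the additional properties listed in Theorem \ref{thm:main}.
\end{theorem}

This decides the status of the classical isotropic laws $F=f(A)\abs{p}$ on $[A_0,\infty)$. The linear law $f=1+A$ is realized in every dimension $d\ge2$. For $d\ge3$, so are the sublinear laws $f=1+A^\gamma$ with $0<\gamma<1$, every constant $f>1$, and Yakhot's law $f=\exp(A^2/f^2)$ \cite{Ya}, which satisfies (F3) with $M=2$. On the other hand, no admissible flow obeys the law $f=\sqrt{1+A^2}$ for all large $A$, because $f/(1+MA)$ increases for $A>M$.

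All of our arguments are phrased in terms of controlled paths. After a change of the time unit, the flow $AV$ with laminar speed $1$ becomes the flow $V$ with laminar speed $s=1/A$. An {\em $s$-path} of a vector field $W$ is a Lipschitz curve $X:[0,T]\to\R^d$ such that
\be
\dot X(t)=W(X(t))+\alpha(t),\qquad\abs{\alpha(t)}\le s\quad\text{for a.e. } t. \label{path}
\ee
We call $T$ its duration and write $\Delta X=X(T)-X(0)$. As in \cite{NN}, the travel time $\tau_s(x,y,\omega)$ is the least duration of an $s$-path of $V(\cdot,\omega)$ from $x$ to $y$. The large-scale velocities of $s$-paths fill a compact convex set $K_V(s)$, which is determined by
\be
\max_{v\in K_V(s)}p\cdot v=s\,\bar H(p,1/s). \label{support}
\ee
To prescribe $\bar H$ we must therefore prescribe the whole family of shapes $K_V(s)$. It is not hard to make a shape large, by inserting long jets into a fluid at rest. The difficulty is that a jet inserted for one value of $s$ is present for all the others. An incompressible jet also has a return flow, and a path with very small $s$ can ride both of them.

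For periodic flows, homogenization of (\ref{Geqn}) is due to Cardaliaguet, Nolen and Souganidis \cite{CNS} and to Xin and Yu \cite{XY}. After \cite{NN,CS}, the random theory was developed further by Burago, Ivanov and Novikov \cite{BIN}, by Feldman \cite{Fe}, and by Cooperman \cite{Co}. The necessity of (F1) and (F2) is proved in \cite{CS}. The dependence on $A$ has mostly been studied for particular flows, such as shear, cellular and ABC flows; see \cite{EMS,XY2} and the survey \cite{XYR}. Inverse problems for periodic fronts are studied by Jing, Tran and Yu \cite{JTY1,JTY2}. The closest result to ours is that of H\"aggstr\"om and Meester \cite{HM}, who showed that every symmetric convex body is the limit shape of some stationary first-passage percolation model. We take from them the idea of placing long, sparse fast lanes at infinitely many scales. Their theorem concerns a single shape, and has no analogue of incompressibility or of the parameter $s$.

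The new ingredient here is a {\em gated jet}. This is a compactly supported incompressible flow that carries $s$-paths at a prescribed speed when $s$ exceeds a threshold $b$, but gives them almost no help when $s\le b$. It consists of many short jets immersed in a wide current of speed $b$, arranged so that a path has to swim against the current in order to change jets. The effect of a current stronger than the laminar speed is already visible in the shear flows of \cite{EMS}. What we need is a gate that is sharp at $b$ and, for $d\ge3$, remains closed uniformly as $s\to0$. We obtain the latter from an exact first integral.

The jets carry very little energy. This leaves room to fix the two-point statistics of the flow independently of its flame speed.

\begin{theorem}\label{thm:spec}
Let $d\ge3$, and let $F(p,A)=f(A)\abs{p}$ satisfy the hypotheses of Theorem \ref{thm:half}. Let $\varphi\in C^1(\R^d)$ be positive and radial, and suppose that for some $\gamma>0$
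\be
(1+\abs{\xi})\abs{\nabla\varphi(\xi)}\le\gamma\varphi(\xi),\qquad\int_{\R^d}(1+\abs{\xi})^6\varphi(\xi)\,d\xi<\infty. \label{phicond}
\ee
Then there is an isotropic, mixing, admissible flow with $\bar H=F$ on $\R^d\times[A_0,\infty)$ and
\be
\expE[V(x)\cdot V(0)]=\int_{\R^d}e^{i\xi\cdot x}\abs{\xi}^2\varphi(\xi)\,d\xi\qquad\text{for all } x\in\R^d. \label{spectrum}
\ee
\end{theorem}

Condition (\ref{phicond}) allows a Kolmogorov spectrum over any finite range of scales. Thus no formula in terms of the intensity and the energy spectrum can give the flame speed of all isotropic flows. The failure of monotonicity does not even require randomness:

\begin{proposition}\label{prop:per}
Let $d\ge2$, $0<A_1<A_2$ and $\lambda>1$. There is a smooth, periodic, divergence-free field with mean zero such that $\bar H(e_1,A_1)\ge\lambda$, while $\bar H(p,A_2)\le(1+1/\lambda)\abs{p}$ for all $p$.
\end{proposition}

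Theorem \ref{thm:half} and the sufficiency in Theorem \ref{thm:main} will be deduced from the following statement about shapes. Let $B_r$ be the closed ball of radius $r$ centered at the origin. For $c\in(0,1)$ and $s\in(0,1]$ put
\[
\nu(s)=(1+c)s\quad\text{if } d\ge3,\qquad\nu(s)=s+c\quad\text{if } d=2.
\]
In both cases $\nu(s)\ge(1+c)s$.

\begin{theorem}\label{thm:shapes}
Let $d\ge2$, $c\in(0,1)$ and $M>0$. Let $K(s)$, $0<s\le1$, be compact convex subsets of $\R^d$ such that
\be
B_{\nu(s)}\subset K(s),\qquad\frac{M+s}{M+b}K(b)\subset K(s)\;\text{ for } b<s,\qquad K(s)=\overline{\bigcup_{b<s}K(b)}. \label{Kcond}
\ee
Then there is a mixing admissible flow $V$, with bounded derivatives of all orders, such that $K_V(s)=K(s)$ for all $s\in(0,1]$. It is invariant under the group $\mathcal G$ of orthogonal maps that preserve every $K(s)$.
\end{theorem}

Some questions remain. On the half-line we do not treat laws that violate (\ref{uniform}), and we do not treat the limit $A\to0$. Our random flows are very intermittent and have unbounded range of dependence, so the results say nothing about Gaussian flows, for instance. For flows with a finite range of dependence, Cooperman \cite{Co} proved that $\bar H$ depends continuously on the law of $V$.

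The sections are arranged as follows. Section \ref{sec:nec} proves that (F1)--(F4) are necessary; the main point is Lemma \ref{lem:nec}(ii). In Section \ref{sec:real} we state the existence of gated jets (Proposition \ref{prop:jet}) and use it to prove Theorems \ref{thm:main}, \ref{thm:half} and \ref{thm:shapes} and Proposition \ref{prop:per}. In Section \ref{sec:zigzag} we reduce Proposition \ref{prop:jet} to the construction of straight jets, which is carried out in Section \ref{sec:gate}. Theorem \ref{thm:spec} is proved in Section \ref{sec:spec}.

\section{Dependence of the Travel Times on the Laminar Speed}\label{sec:nec}

Throughout this section $V$ is an admissible flow. We will use three results of \cite{CS}. The first is the homogenization theorem stated above, in which $\bar H(\cdot,A)$ is convex and positively homogeneous \cite[Theorem 2.1]{CS}. The second is that $\bar H(p,A)\ge\abs{p}$, with equality if and only if $V\cdot p=0$ almost surely \cite[Theorems 2.1 and 2.2]{CS}. The third is the reachability estimate of \cite[Section 4]{CS}: for each $s>0$ there is an almost surely finite random variable $T_s$ such that
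\be
\tau_s(x,y,\omega)\le T_s(\omega)+\frac2s\left(\abs{x}+\abs{x-y}\right)\qquad\text{for all } x,y\in\R^d. \label{reach}
\ee
It is convenient to restate homogenization in terms of paths.

\begin{lemma}\label{lem:paths}
For each $s>0$, the following statements hold with probability one.
\begin{itemize}
\item[(i)] If $X_k$ are $s$-paths of $V$ with durations $t_k\to\infty$ and $\abs{X_k(0)}=O(t_k)$, then every limit point of $\Delta X_k/t_k$ belongs to $K_V(s)$.
\item[(ii)] For each $v\in K_V(s)$ there are $s$-paths $X^T$ of duration $T$, starting at $0$, such that $X^T(T)/T\to v$ as $T\to\infty$.
\end{itemize}
\end{lemma}

The next lemma contains the two constraints on the dependence on $s$.

\begin{lemma}\label{lem:nec}
Let $M=\norm{V}_\infty$.
\begin{itemize}
\item[(i)] If $0<b<s$, then $\frac{M+s}{M+b}K_V(b)\subset K_V(s)$. In particular, $K_V(b)\subset K_V(s)$.
\item[(ii)] For every $s>0$, the set $K_V(s)$ is the closure of $\bigcup_{b<s}K_V(b)$.
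\end{itemize}
\end{lemma}

\pf{Lemma \ref{lem:paths}} After rescaling $V$ and time, we may assume that $s=A=1$. By the control formula, $u^\epsilon(1,x)$ is the supremum of $u_0(\epsilon X(1/\epsilon))$ over the $1$-paths that start at $x/\epsilon$. Its locally uniform limit $\bar u(1,x)$ is the supremum of $u_0$ over $x+K_V(1)$. Take $u_0(y)=-\min(\abs{y-z},1)$, so that $\bar u(1,x)=0$ if and only if $z-x\in K_V(1)$. For (i), pass to a subsequence along which $X_k(0)/t_k\to x$ and $X_k(t_k)/t_k\to z$, and take $\epsilon=1/t_k$. For (ii), take $x=0$ and $z=v$. \qed

\pf{Lemma \ref{lem:nec}} Let $\lambda=(M+s)/(M+b)$. If $X$ is a $b$-path, then $X(\lambda t)$ is an $s$-path, since its control is bounded by $(\lambda-1)M+\lambda b=s$. Together with Lemma \ref{lem:paths} and the fact that $0\in K_V(s)$, this proves (i).

To prove (ii), fix $v\in K_V(s)\setminus\{0\}$ and $\eta\in(0,1)$. The constants $C$ below depend only on $s$ and $\abs{v}$. By Lemma \ref{lem:paths}(ii), we can choose $L$ so large that the following event has probability at least $1-\eta$: both $T_{s/2}(\omega)$ and $T_{s/2}(\pi_{Lv}\omega)$ are at most $\eta L$, and some $s$-path of duration $L$ leads from $0$ to within distance $\eta L$ of $Lv$. Multiply the control of this path by $b/s$, where $s/2<b<s$. By Gronwall's inequality its endpoint moves by at most $(s-b)Le^{L\norm{DV}_\infty}$. We fix a deterministic $b$ for which this is at most $\eta L$. We may then complete the path to $Lv$ by applying (\ref{reach}) with laminar speed $s/2$ in the environment $\pi_{Lv}\omega$. Hence the event
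\[
G=\left\{T_{s/2}\le L,\;\;\tau_b(0,Lv)\le(1+C\eta)L\right\}
\]
has probability at least $1-\eta$.

Call an integer $n\ge0$ good if $\pi_{nLv}\omega\in G$, and bad otherwise. Let $n<n'$ be consecutive good integers. If $n'=n+1$, then $\tau_b(nLv,n'Lv)\le(1+C\eta)L$. If $n'>n+1$, then (\ref{reach}) in the environment $\pi_{nLv}\omega$ gives
\[
\tau_b(nLv,n'Lv)\le L+\frac4s(n'-n)L\abs{v}\le CL(n'-n-1).
\]
By Birkhoff's theorem the bad integers almost surely have an asymptotic density, whose expectation is at most $\eta$. So with positive probability this density is at most $\eta$. On that event, let $n_0$ be the first good integer. Adding the bounds above, we get
\[
\tau_b(n_0Lv,nLv)\le(1+C\eta)Ln+o(n)
\]
as $n\to\infty$ through good integers. Since $K_V(b)$ is deterministic, convex and contains $0$, Lemma \ref{lem:paths}(i) implies that $v/(1+C\eta)\in K_V(b)$. As $\eta$ is arbitrary, (ii) follows. \qed

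\pf{Theorem \ref{thm:main}, necessity} Conditions (F1) and (F2) are the results of \cite{CS} quoted above. If $A=1/s$, then $s\bar H(p,1/s)/(M+s)=\bar H(p,A)/(1+MA)$. Therefore (F3) follows from (\ref{support}) and Lemma \ref{lem:nec}(i). By Lemma \ref{lem:nec}(ii), the function (\ref{support}) is left-continuous in $s$, which is (F4). \qed

\section{Realization of the Shapes}\label{sec:real}

We now describe the pieces from which our flows are built. Let $w_-$ and $w_+$ be positive functions on $(0,1]$. A {\em jet of length $L$ and width $R$ with speed limits $w_\pm$} is a smooth divergence-free field $W$, supported in the cylinder
\[
Z=\{x\in\R^d\;:\;0\le x_1\le L,\;\;\abs{x-x_1e_1}\le R\},
\]
such that for every $s\in(0,1]$, every $s$-path of $W$ of any duration $T$ satisfies
\be
-w_-(s)T-R\le\Delta X_1\le w_+(s)T+R. \label{limits}
\ee
An {\em $s$-crossing} of the jet is an $s$-path from $0$ to $Le_1$ that stays in $Z$. Note that $\int W\,dx=0$, as for any compactly supported divergence-free field.

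\begin{proposition}\label{prop:jet}
There is a constant $C_0=C_0(d)\ge7$ with the following property. Let $c,\eta\in(0,1)$, $M\ge C_0$, $0<b<b'\le1$, $0<v\le cM/C_0$ and $k\ge1$. Then there are jets $W$ of arbitrarily large length $L$ and of width $R\le\eta L$, with speed limits
\be
w_-(s)=\nu(s),\qquad
w_+(s)=\begin{cases}\nu(s),& s\le b,\\[1mm] \max\left(\nu(s),\,v\,\dfrac{M+s}{M+b}\right),& s>b,\end{cases} \label{wplus}
\ee
which have a $b'$-crossing of duration at most $(1+\eta)L/v$. Moreover $\abs{W}\le M+C_0$, and the derivatives of $W$ of orders $1,\dots,k$ are bounded by $1$.
\end{proposition}

The proposition is proved in Sections \ref{sec:zigzag} and \ref{sec:gate}. The next lemma shows that well-separated pieces cannot cooperate: the error terms in (\ref{limits}) are paid for by the time spent between the pieces.

\begin{lemma}\label{lem:sep}
Let $W=\sum_iW_i$, where each $W_i$ is supported in a compact set $\Sigma_i$. Let $c>0$ and $E_i>0$, and suppose that the closed $(E_i/c)$-neighborhoods $\mathcal N_i$ of the sets $\Sigma_i$ form a disjoint, locally finite family. Let $\abs{p}=1$, $s>0$ and $h\ge(1+c)s$. Suppose that
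\be
p\cdot\Delta X\le hT+E_i \label{piece}
\ee
for every $s$-path of $W_i$, of any duration $T$, with both endpoints in $\Sigma_i$. Then every $s$-path of $W$ satisfies $p\cdot\Delta X\le hT+E(X(0))$, where $E=E_i$ on $\mathcal N_i$ and $E=0$ outside $\bigcup_i\mathcal N_i$.
\end{lemma}

\pf{Lemma \ref{lem:sep}} The path meets only finitely many of the sets $\Sigma_i$, and these are at positive distances from each other. So there are times $0\le t_1\le t_1'<t_2\le\dots\le t_n'\le T$ (possibly $n=0$) and indices $i_1,\dots,i_n$, with $i_j\ne i_{j+1}$, that have the following properties. The points $X(t_j)$ and $X(t_j')$ lie in $\Sigma_{i_j}$; during $[t_j,t_j']$ the path meets no other $\Sigma_i$; and outside these intervals it meets none of them. On $[t_j,t_j']$ it is an $s$-path of $W_{i_j}$, so (\ref{piece}) applies.

On a complementary interval of length $t$ we have $\abs{\dot X}\le s$, so $p\cdot X$ increases by at most $ht-cst$. The complementary interval that ends at $t_j$ begins outside $\mathcal N_{i_j}$, unless $j=1$ and $X(0)\in\mathcal N_{i_1}$. Apart from that case, its length satisfies $st\ge E_{i_j}/c$, and the term $-cst$ cancels the error $E_{i_j}$. Summing over all the intervals proves the lemma. \qed

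\pf{Theorem \ref{thm:shapes}} The conditions (\ref{Kcond}) remain true if $M$ is increased. So we may assume that $M\ge C_0$ and that $K(1)\subset B_{cM/C_0}$. Let $h(p,s)$ be the support function of $K(s)$.

First we choose the jets. For every rational $b\in(0,1)$, fix a countable dense subset of $K(b)\setminus\{0\}$. Consider the triples $(b,b',v)$ in which $b<b'\le1$ are rational and $v$ belongs to this subset. Arrange them in a sequence $(b_k,b_k',v_k)$, $k\ge1$, in which each triple appears infinitely often. Apply Proposition \ref{prop:jet} with the parameters $b_k$, $b_k'$, $\abs{v_k}$, $k$ and $\eta_k=2^{-k-2}c$, and choose the lengths so that $L_{k+1}\ge2L_k\ge2$. Rotate the $k$-th jet so that its axis points in the direction $\hat v_k=v_k/\abs{v_k}$. Call the resulting field $W_k$, its cylinder $\Sigma_k$, and its width $R_k$.

By (\ref{Kcond}) and (\ref{wplus}), both $w_+(s)\hat v_k$ and $-w_-(s)\hat v_k$ belong to $K(s)$. If a path has both endpoints in $\Sigma_k$, its displacement orthogonal to $\hat v_k$ is at most $2R_k$. Therefore
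\be
p\cdot\Delta X\le h(p,s)T+3R_k \label{jetbound}
\ee
for all $\abs{p}=1$, all $s\in(0,1]$, and all $s$-paths of $W_k$ with endpoints in $\Sigma_k$. Let $\mathcal N_k$ be the closed $(3R_k/c)$-neighborhood of $\Sigma_k$. It lies within distance $2^{-k}L_k$ of a segment of length $L_k$, and hence in a ball of radius $L_k$.

Next we place the jets. Take a Poisson process of points $(k,z,\Phi)\in\mathbb N\times\R^d\times\mathcal G$ with intensity $L_k^{-d}\,dz\,d\Phi$, where $d\Phi$ is the Haar probability measure. We say that such a point has level $k$, field $\Phi W_k(\Phi^{-1}(\cdot-z))$, and territory $z+\Phi\mathcal N_k$. If $L_j\ge\rho$, the expected number of territories of level $j$ that meet a given ball of radius $\rho$ is at most
\[
CL_j^{-d}\,L_j\,(2^{-j}L_j+\rho)^{d-1}\le C\left(2^{-j}+\rho/L_j\right).
\]
Since $L_{j+1}\ge2L_j$, the sum of these bounds over all $j$ with $L_j\ge\rho$ is at most a constant $\Lambda=\Lambda(d)$. In particular, the territories are almost surely locally finite. We {\em keep} a point if its territory meets the territory of no other point of the same or higher level. The kept territories are disjoint. By Mecke's formula \cite[Theorem 4.1]{LP}, a given point is kept with a probability that depends only on its level and is at least $e^{-\Lambda}$.

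Let $V$ be the sum of the fields of the kept points. It is smooth and divergence-free, and its derivatives of each order have a deterministic bound. It is a translation-equivariant function of a marked Poisson process, so it is stationary and mixing. It is invariant under $\mathcal G$, and hence so are the sets $K_V(s)$. Finally, $\expE[V(0)]=0$ by Mecke's formula, because $\int W_k\,dx=0$. Thus $V$ is admissible.

Now we show that $K_V(s)\subset K(s)$. Since $\mathcal G$ preserves $K(s)$, the field of every kept point satisfies (\ref{jetbound}). Also $h(p,s)\ge\nu(s)\ge(1+c)s$. By Lemma \ref{lem:sep}, every $s$-path of $V$ that starts at the origin satisfies $p\cdot X(T)\le h(p,s)T+E(0)$, with $E(0)<\infty$. The inclusion follows from Lemma \ref{lem:paths}(ii).

For the opposite inclusion, let $Y_k$ be the number of kept points of level $k$ with $\abs{z}\le L_k$. Then $\expE[Y_k]\ge e^{-\Lambda}\abs{B_1}$, and $Y_k$ is dominated by a Poisson variable with mean $\abs{B_1}$. By the second moment inequality, $\Pm(Y_k\ge1)\ge c_1$ for a constant $c_1>0$ independent of $k$. Fix one of the triples $(b,b',v)$. With probability at least $c_1$, we have $Y_k\ge1$ for infinitely many of the indices $k$ at which this triple appears. For each such $k$, the crossing of a kept jet is a $b'$-path of $V$. It starts in $B_{L_k}$, its displacement is $L_k\Phi_kv/\abs{v}$ for some $\Phi_k\in\mathcal G$, and its duration $t_k$ satisfies
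\[
\frac{L_k}{M+C_0+1}\le t_k\le(1+\eta_k)\frac{L_k}{\abs{v}}.
\]
By Lemma \ref{lem:paths}(i), $\lambda\Phi v\in K_V(b')$ for some $\lambda\ge1$ and $\Phi\in\mathcal G$. The set $K_V(b')$ is deterministic, convex and $\mathcal G$-invariant, and it contains $0$. So it contains $v$. By density, $K(b)\subset K_V(b')$ for all rational $b<b'\le1$. Lemma \ref{lem:nec}(i) and the last condition in (\ref{Kcond}) now give $K(s)\subset K_V(s)$ for every $s\in(0,1]$. \qed

\pf{Theorem \ref{thm:half}} Multiplying the flow by a constant, we may assume that $A_0=1$. We may also assume that $c<1$. By (F1), $sF(p,1/s)$ is the support function of a compact convex set $K(s)$, for $0<s\le1$. The three conditions in (\ref{Kcond}) follow from (\ref{uniform}), (F3) and (F4), respectively. Now apply Theorem \ref{thm:shapes} and (\ref{support}). \qed

\pf{Theorem \ref{thm:main}, sufficiency} By (F3) and (F4), $F$ is lower semicontinuous in $A$. By (F1) and (F3), it is Lipschitz in $p$, uniformly for $A\in J$. So it is jointly lower semicontinuous, and (F2) implies that $F\ge(1+c')\abs{p}$ on $\R^d\times J$ for some $c'>0$. Extend $F$ by
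\[
F(p,A)=F(p,A_1)\frac{1+MA}{1+MA_1},\qquad A>A_1.
\]
The extension satisfies (F1), (F3) and (F4), and it has the same symmetries. It also satisfies $F\ge(1+cA)\abs{p}$ for some $c>0$. Hence Theorem \ref{thm:half} applies. The resulting flow is nondegenerate, because $\bar H(p,A)>\abs{p}$ for $p\ne0$. \qed

\pf{Proposition \ref{prop:per}} We may assume that $A_1=1$. Apply Proposition \ref{prop:jet} with $b'=1$, $b=1/A_2$, $c=b/\lambda$, $v=2\lambda$, with $M$ large and $\eta$ small. Let $V$ be the sum of the translates of $W$ by the lattice $(L+G)\Z^d$, where $G=10R/c$. After a uniform random shift, $V$ is admissible. Lemma \ref{lem:sep} applies with $s=b$, $h=\nu(b)$, $E_i=3R$ and any unit vector $p$. It gives $K_V(b)\subset B_{\nu(b)}$, and $\nu(b)/b\le1+1/\lambda$. On the other hand, a $1$-path can cross the jets along the $x_1$-axis one after another, moving at speed $1$ in the gaps. Its mean speed is at least
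\[
\frac{L+G}{(1+\eta)L/v+G}.
\]
Since $G\le10\eta L/c$, this exceeds $\lambda$ when $\eta$ is small. \qed

\section{A Speed Limit for Zigzag Jets}\label{sec:zigzag}

On a straight jet, an increase of $s$ is added in full to the speed of a path. Proposition \ref{prop:jet} allows only the fraction $v/(M+b)$ of that increase. We achieve this by arranging fast straight jets in a steep zigzag. Put
\[
\mu(s)=(1+c)s\quad\text{if } d\ge3,\qquad\mu(s)=C_0\quad\text{if } d=2.
\]
The straight jets are provided by the following lemma, which is proved in Section \ref{sec:gate}.

\begin{lemma}\label{lem:straight}
There is $C_0=C_0(d)\ge7$ such that the following holds. Let $c,\eta\in(0,1)$, $M\ge C_0$ and $0<b<b'\le1$. There is a jet $W$ of some length $L$ and of width at most $\eta L$, with $\abs{W}\le M+C_0$ and with speed limits
\[
w_-(s)=\mu(s),\qquad w_+(s)=\begin{cases}\mu(s),& s\le b,\\ M+s,& s>b,\end{cases}
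\]
which has a $b'$-crossing of duration at most $(1+\eta)L/(M+b')$.
\end{lemma}

\pf{Proposition \ref{prop:jet}} Let $\delta=v/(M+b)$. Then $\delta\le c/C_0<1$, so $\delta\mu(s)\le\nu(s)$ in every dimension. Take a jet $W^0$ from Lemma \ref{lem:straight}, with length $L_0$, width $R_0$, and a parameter $\eta_0\le\eta/2$ so small that
\be
G:=\frac{10R_0}{c}\quad\text{satisfies}\quad\frac{G}{b'}\le\frac{\eta}{2}\,\frac{\delta L_0}{v}. \label{gap}
\ee
Replacing $W^0(x)$ by $W^0(x/\lambda)$ multiplies $L_0$, $R_0$, $G$ and the duration of the crossing by $\lambda$, and it does not change the speed limits. We may therefore assume that the derivatives of orders $1,\dots,k$ of every rotated copy of $W^0$ are bounded by $1$.

For a large integer $n$, define unit vectors $\hat e_i$ and points $P_i$ by
\[
\hat e_i=\delta e_1+(-1)^i\sqrt{1-\delta^2}\,e_2,\qquad P_0=\frac G2e_1,\qquad P_{i+1}=P_i+L_0\hat e_i+Ge_1.
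\]
For $0\le i<2n$, let $W_i$ be a rigid copy of $W^0$ whose axis runs from $P_i$ to $P_i+L_0\hat e_i$, and let $\Sigma_i$ be its cylinder. Set
\be
W=\sum_{i=0}^{2n-1}W_i,\qquad L=2n(\delta L_0+G),\qquad R=L_0+3R_0. \label{zigzag}
\ee
The projections of the sets $\Sigma_i$ to the $x_1$-axis are separated by gaps of length at least $G-2R_0>6R_0/c$. All these sets lie in the cylinder of length $L$ and radius $R$. We have $R\le\eta L$ once $n$ is large, and $W$ inherits the bounds on $W^0$ and its derivatives.

Consider an $s$-path of $W_i$ with both endpoints in $\Sigma_i$. Its displacement is $a\hat e_i+z$, where $\abs{z}\le2R_0$ and where $a$ obeys the speed limits of $W^0$. Since $\hat e_i\cdot e_1=\delta$, $\delta\mu\le\nu$ and $\delta(M+s)=v(M+s)/(M+b)$, it follows that
\[
-w_-(s)T-3R_0\le\Delta X_1\le w_+(s)T+3R_0,
\]
with $w_\pm$ as in (\ref{wplus}). These functions are at least $(1+c)s$. So Lemma \ref{lem:sep}, with $p=\pm e_1$ and $E_i=3R_0$, gives (\ref{limits}) for all $s$-paths of $W$.

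To cross $W$, use the $b'$-crossing of each $W_i$ in turn. Connect these crossings to each other, and to the points $0$ and $Le_1$, by segments parallel to $e_1$. The segments have total length $2nG$. Because $\hat e_i\cdot e_1>0$, each segment lies beyond the end faces of the cylinders that it connects, and it stays away from the other cylinders. So $W$ vanishes on the segments, and they can be traversed at speed $b'$. By (\ref{gap}) and the inequality $1/(M+b')\le\delta/v$, the total duration is at most
\[
2n\left((1+\eta_0)\frac{L_0}{M+b'}+\frac{G}{b'}\right)\le(1+\eta)\frac{2n\delta L_0}{v}\le(1+\eta)\frac Lv. \qed
\]

\section{Gated Jets in Dimensions $d=2$ and $d\ge3$}\label{sec:gate}

In this section we prove Lemma \ref{lem:straight}. Both constructions involve a length $\ell\ge5$, a much larger length $R$, and an integer $m$ that is chosen last. We use three smooth cutoff functions on $\R$, with values in $[0,1]$:
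\begin{itemize}
\item $\chi$ is supported in $(1,\ell-1)$, equals $1$ on $[2,\ell-2]$, and $\abs{\chi'}\le2$;
\item $\kappa$ is supported in $(-2,2)$, equals $1$ on $[-1,1]$, and $\abs{\kappa'}\le2$;
\item $\theta$ is supported in $(-2R,L'+2R)$, equals $1$ on $[-R,L'+R]$, and $\abs{\theta'}\le2/R$.
\end{itemize}
Here $L'$ is a multiple of $\ell$ to be specified. The jet will have length $L=L'+4R$. We construct it in the slab $-2R\le x_1\le L'+2R$, and it is understood to be translated by $2Re_1$ afterwards.

In the plane, we put a row of short jets into a current that flows in the opposite direction.

\pf{Lemma \ref{lem:straight} for $d=2$} Choose $a\in C_c^\infty(-1,1)$ with
\[
a(0)=0,\qquad a'(0)=M+b,\qquad-1\le a'\le M+b,\qquad\abs{a}\le1.
\]
(The first three conditions are preserved by the rescaling $a\mapsto\lambda a(\cdot/\lambda)$, which can be used to arrange the support condition and the last bound.) Let $L'=m\ell$ and $R=(M+3)\ell+1$, and define $W=(\partial_2\Psi,-\partial_1\Psi)$, where
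\[
\Psi(x)=-b\,x_2\,\kappa(x_2/R)\,\theta(x_1)+a(x_2)\sum_{n=0}^{m-1}\chi(x_1-n\ell).
\]
In $S=[0,L']\times[-1,1]$ we have $-2\le W_1\le M$ and $\abs{W_2}\le2$. Outside $S$ we have $\abs{W_1}\le5$ and $\abs{W_2}\le4$. As $M\ge7$, it follows that $\abs{W}\le M+2$, and that $-6\le\dot X_1\le M+s$ along every $s$-path with $s\le1$. This gives the required speed limits, except for $w_+(s)$ when $s\le b$.

Let $s\le b$, and consider a time interval of length at most $\ell$. If the path avoids $S$ during this interval, then $X_1$ increases by at most $6\ell$. If it meets $S$, then it stays in the box $[-R,L'+R]\times[-R,R]$, since its speed is at most $M+3$. In this box $W=-be_1$ on each strip $\abs{x_1-n\ell}\le1$, $n\in\Z$, so $\dot X_1\le0$ there. The path cannot cross any of the lines $x_1=n\ell$ from left to right, and so $X_1$ increases by at most $\ell$. Summing over consecutive intervals gives $\Delta X_1\le6T+6\ell$. Thus $W$ is a jet of width $2R$ with the stated speed limits, for $C_0=7$.

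On the $x_1$-axis, $W=\left(-b\theta+(M+b)\sum_n\chi(x_1-n\ell)\right)e_1$. With the control $b'e_1$, a path moves along the axis at speed at least $b'-b$. Its speed is $M+b'$ on each interval $[n\ell+2,(n+1)\ell-2]$ with $0\le n<m$. The duration of this crossing is at most
\[
\frac{m\ell}{M+b'}+\frac{4m+4R}{b'-b}.
\]
Choose $\ell$ large, which fixes $R$, and then choose $m$ large. The duration is then at most $(1+\eta)L/(M+b')$, and $2R\le\eta L$. \qed

\medskip

The current in this construction carries paths along the axis at a speed of order $b$, however small $s$ may be. When $d\ge3$ we avoid this by letting the current flow across the axis. The short jets are placed in $N$ nearly calm pools, one upstream of the other.

\pf{Lemma \ref{lem:straight} for $d\ge3$} Write $x=(x_1,y)$ and $y=(x_2,x_3,x'')$, where $x''\in\R^{d-3}$. Fix an integer $N\ge2$ with $N/(N-1)\le1+c/2$, and a number $0<\beta\le\min(b/2,\eta/2)$. Let $L'=mN\ell$ and $R\ge6N$.

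We begin with the transverse current. Fix $a\in C_c^\infty(-1,1)$ with $\abs{a'}\le1$ and $a(t)=t$ near $0$. Fix a smooth function $\zeta(x_2,x'')$ with values in $[0,1]$, which is supported in the open unit ball and equals $1$ near the origin. Define
\[
\Psi(y)=\kappa(\abs{y}/R)\Big(-b\,x_3+(b-\beta)\,a(x_3)\sum_{j=0}^{N-1}\zeta(x_2-3j,x'')\Big),\qquad U=(\partial_3\Psi)e_2-(\partial_2\Psi)e_3.
\]
Then $U$ is divergence-free, and $\abs{U}$ is bounded by a constant that depends only on $d$. Let $y_j=3je_2$. The $j$-th {\em pool} is the set
\[
\mathcal P_j=\{y\;:\;\abs{x_3}<1,\;\abs{(x_2-3j,x'')}<1\}\subset\{\abs{y}\le3N\},\qquad0\le j<N.
\]
In the ball $\{\abs{y}\le R\}$ the field $U$ has the following properties. We have $U_2\le-\beta$ everywhere, and $U=-be_2$ outside the pools. On the $x_2$-axis, $\abs{U}\le b$. Finally, there is $\rho=\rho(d)\in(0,1)$ such that $U=-\beta e_2$ on each ball $\{\abs{y-y_j}\le\rho\}$.

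Next we insert the short jets. Choose a smooth function $g(y)$, supported in $\{\abs{y}<\rho\}$, such that
\[
g(0)=0,\qquad-\beta\,\partial_2g(0)=M,\qquad-cb\le-\beta\,\partial_2g\le M,\qquad\abs{g}\le1/4.
\]
For this, multiply a suitable function of $x_2$ by a cutoff in the other variables, and rescale as in the planar case. Let $j(n)\in\{0,\dots,N-1\}$ be the residue of $n$ modulo $N$, and put
\[
\Gamma(x)=\sum_{n=0}^{mN-1}\chi(x_1-n\ell)\,g(y-y_{j(n)}),\qquad I(x)=x_1-\Gamma(x).
\]
Then $\abs{\Gamma}\le1/4$ and $\abs{\partial_1\Gamma}\le1/2$, and $\Gamma$ is supported in $S=[0,L']\times\{\abs{y}\le3N\}$. We define
\be
W=\theta(x_1)\,(1-\partial_1\Gamma)\,U+(U\cdot\nabla_y\Gamma)\,e_1. \label{Wdef}
\ee
Since $\theta=1$ on $S$, direct differentiation gives
\be
\nabla\cdot W=0,\qquad W\cdot\nabla I=0. \label{firstint}
\ee
Moreover $W_1=-\beta\,\partial_2\Gamma\in[-cb,M]$. Hence $\abs{W}\le M+C_0$ for a suitable $C_0(d)\ge7$. For $s>b$ we get $-(1+c)s\le\dot X_1\le M+s$, which gives the speed limits in that range.

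Now let $s\le b$. We first consider an $s$-path that stays in the region
\[
Q=[-R,L'+R]\times\{\abs{y}\le R\}.
\]
We claim that there is a constant $C_1$, independent of $s$, $R$ and $m$, such that
\be
\abs{I(X(T))-I(X(0))}\le(1+c/2)sT+C_1s. \label{claim}
\ee

Suppose that $s\le\beta/4$. In $Q$ we have $W_2\le-\beta/2$, so $\dot X_2\le-\beta/4$. The path therefore spends a time of at most $24N/\beta$ in $S$. By (\ref{firstint}), $\frac{d}{dt}I(X)=\nabla I\cdot\alpha$. In absolute value this is at most $s$ outside $S$, and at most $(1+\norm{\nabla\Gamma}_\infty)s$ in $S$. Since $\norm{\nabla\Gamma}_\infty$ does not depend on $R$ or $m$, (\ref{claim}) follows.

Suppose instead that $\beta/4<s\le b$. In $Q$ we have $W=-be_2$ on each slab $3j+1\le x_2\le3j+2$. So the path cannot cross any hyperplane $x_2=3j+3/2$ in the upward direction. Consequently $[0,T]$ splits into at most $N$ intervals, during each of which the $y$-component of the path visits at most one pool. Consider such an interval, of length $t$ and with pool $\mathcal P_j$. During this interval $\abs{\dot X_1}\le s$ whenever $X_1$ lies outside the set
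\[
\mathcal I_j=\bigcup_{n\equiv j\;(\mathrm{mod}\,N)}[n\ell,(n+1)\ell].
\]
Let $\sigma(r)=\int_0^r\mathbf 1_{\R\setminus\mathcal I_j}$. Then $\sigma(X_1)$ is Lipschitz in time with constant $s$, and
\[
\abs{\sigma(r)-\sigma(r')}\ge(1-1/N)\abs{r-r'}-\ell.
\]
It follows that $X_1$ changes by at most $\frac{N}{N-1}(st+\ell)$ during the interval. Summing over the intervals, and using $\abs{\Gamma}\le1/4$, we obtain
\[
\abs{I(X(T))-I(X(0))}\le(1+c/2)sT+2N\ell+1.
\]
Since $4s/\beta>1$, this proves (\ref{claim}) in the second case as well.

For a general $s$-path with $s\le b$, divide $[0,T]$ into at most $1+T/t_R$ intervals of length at most $t_R=R/(2(M+C_0+1))$. The distance from $S$ to the complement of $Q$ is at least $R/2$. So during each interval the path either stays in $Q$, in which case (\ref{claim}) applies, or it avoids $S$, in which case $\abs{\frac d{dt}I(X)}\le s$. Therefore
\[
\abs{\Delta X_1}\le(1+c/2)sT+C_1s\,(1+T/t_R)+1/2.
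\]
If $R$ is so large that $C_1/t_R\le c/2$ and $2R\ge C_1+1$, the right side is at most $(1+c)sT+2R$. Thus $W$ is a jet of width $2R$ with the stated speed limits.

It remains to find the crossing. On the line $y=y_j$ we have $\Gamma=\partial_1\Gamma=0$, and so
\[
W=-\beta\theta e_2+M\sum_{j(n)=j}\chi(x_1-n\ell)\,e_1.
\]
The control $\beta\theta e_2+(b'-\beta)e_1$ has norm at most $b'$, and it keeps a path on this line. The path then advances at speed at least $b'-b$. Its speed is $M+b'-\beta$ on each interval $[n\ell+2,(n+1)\ell-2]$ with $j(n)=j$ and $0\le n<mN$. We follow the line $y=y_{j(n)}$ for $x_1\in[n\ell,(n+1)\ell]$, and the line $y=y_0=0$ for $x_1\notin[0,L']$. At $x_1=n\ell$, $1\le n\le mN$, we change lines along a segment parallel to $e_2$, of length at most $3N$. On that segment $W=U$ and $\abs{U}\le b$, so it can be traversed in either direction at speed $b'-b$. The total duration is at most
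\[
\frac{mN\ell}{M+b'-\beta}+\frac{mN(4+3N)+4R}{b'-b}.
\]
Because $\beta\le\eta/2$, the first term is at most $(1+\eta/2)L/(M+b')$. We now choose the remaining parameters in order. First we take $\ell$ so large that $(4+3N)/(b'-b)\le\eta\ell/(4(M+b'))$. This fixes $C_1$, and we choose $R$ as required above. Finally we take $m$ so large that $4R/(b'-b)\le\eta L/(4(M+b'))$ and $2R\le\eta L$. \qed

\section{Prescribing the Energy Spectrum}\label{sec:spec}

We add small eddies and large eddies to the construction of Section \ref{sec:real}. They supply the missing energy, and by Lemma \ref{lem:sep} they have no effect on the flame speed. We write $\widehat W(\xi)=\int e^{-i\xi\cdot x}W(x)\,dx$. Fix a real radial function $w\in C_c^\infty(B_1)$ with $\int w^2=1$, and put
\[
\Theta_r(\xi)=(2\pi)^{-d}r^d\abs{\widehat w(r\xi)}^2,\qquad\text{so that}\quad\int\Theta_r=1.
\]
The radii of the eddies come from the following lemma, which is proved at the end of the section.

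\begin{lemma}\label{lem:decomp}
Let $\varphi$ be as in Theorem \ref{thm:spec}. Let $\psi_0$ be a radial function such that $\psi_0/\varphi$ is uniformly continuous and takes values in $[1/2,1]$. Then there are radii $r_j\ge1$ and continuous radial functions $0<\psi_j\le(3/4)^j\varphi$ such that
\[
\psi_0=\frac12\sum_{j=0}^\infty\psi_j*\Theta_{r_j}.
\]
\end{lemma}

We will also use the following consequence of (\ref{phicond}):
\be
(1+\abs{q})^{-\gamma}\le\frac{\varphi(\xi-q)}{\varphi(\xi)}\le(1+\abs{q})^\gamma\qquad\text{for all }\xi,q\in\R^d. \label{temper}
\ee

\pf{Theorem \ref{thm:spec}} As before, we may assume that $A_0=1$ and $c<1$; this only multiplies $\varphi$ by a constant. The sets $K(s)$ are now balls, and $\mathcal G$ is the full orthogonal group. Choose the jets $W_k$ as in the proof of Theorem \ref{thm:shapes}, and define
\[
\varphi_k(\xi)=(2\pi)^{-d}L_k^{-d}\abs{\xi}^{-2}\int_{\mathcal G}\abs{\widehat W_k(\Phi\xi)}^2\,d\Phi.
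\]
By (\ref{zigzag}), $W_k$ is a sum of $2n$ rigid copies of a smooth, compactly supported field with integral zero. That field does not depend on $n$, and $L_k$ is proportional to $n$. Hence
\[
\abs{\widehat W_k(\xi)}\le Cn\abs{\xi}(1+\abs{\xi})^{-\gamma-1},\qquad\varphi_k(\xi)\le Cn^{2-d}(1+\abs{\xi})^{-2\gamma-2},
\]
where $C$ depends on $k$ but not on $n$. Since $d\ge3$ and $\varphi(\xi)\ge\varphi(0)(1+\abs{\xi})^{-\gamma}$, we may take $n$ so large that $\varphi_k\le2^{-k-1}\varphi$. The radial function $\varphi_k$ extends continuously to $\xi=0$, by Taylor's formula, and $\varphi_k/\varphi$ tends to zero at infinity. Therefore, for any constant $\Lambda'>0$, Lemma \ref{lem:decomp} applies to
\be
\psi_0=\varphi-e^{-\Lambda'}\sum_{k\ge1}\varphi_k. \label{psi0}
\ee
The value of $\Lambda'$ is fixed below, and it depends only on $d$ and $c$.

An {\em eddy of level $j\ge0$} is the random divergence-free field
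\[
a_j\,(1+\abs{q})^{-3}\,\mathsf J\,\nabla\big[w(x/r_j)\cos(q\cdot x+\vartheta)\big],
\]
where $\vartheta$, $\mathsf J$ and $q$ are independent and are chosen as follows. The phase $\vartheta$ is uniform on $[0,2\pi]$. The antisymmetric matrix $\mathsf J$ is the conjugate of $e_1\otimes e_2-e_2\otimes e_1$ by a uniformly random orthogonal map. The vector $q$ has density $(1+\abs{q})^6\psi_j(q)/m_j$, where $m_j$ is the normalizing constant. The amplitude is given by
\[
a_j^2=\frac{d\,e^{\Lambda'}m_j}{2\delta_j},\qquad\delta_j=(4/5)^j.
\]
By (\ref{phicond}), $m_j\le C(3/4)^j$, so the $a_j$ are bounded. Thus all eddies, and their derivatives of order at most two, are bounded by a single constant. An eddy of level $j$ is supported in $B_{r_j}$. It therefore satisfies (\ref{piece}) with $\Sigma_i=B_{r_j}$ and $E_i=2r_j$, for every unit vector $p$ and every $h\ge0$.

To the Poisson process of jets we add, for each $j\ge0$, an independent Poisson process of eddies of level $j$, whose centers have intensity $\delta_jr_j^{-d}$. The territory of such an eddy is the ball of radius $3r_j/c$ about its center. We say that this eddy has size $3r_j/c$, and that a jet of level $k$ has size $L_k$. Each territory lies in a ball whose radius is its size. Since $\sum_j\delta_j<\infty$ and $r_j\ge1$, the territories are still locally finite. Moreover, the expected number of territories of size at least $\rho$ that meet a given ball of radius $\rho$ is at most
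\[
\Lambda+\abs{B_1}(6/c)^d\sum_{j\ge0}\delta_j=:\Lambda'.
\]
So the territory of a given point has probability $\pi\ge e^{-\Lambda'}$ of meeting no other territory of equal or larger size. We keep the point if this happens and if an independent coin, with success probability $e^{-\Lambda'}/\pi$, succeeds. Every point is then kept with probability exactly $e^{-\Lambda'}$. Finally, we multiply the field of each kept point by an independent uniform random sign, and we let $V$ be the sum.

The flow $V$ is admissible, isotropic and mixing, for the same reasons as before. The time reversal of an $s$-path of $-W_k$ is an $s$-path of $W_k$, and $K(s)=-K(s)$. So (\ref{jetbound}) holds for $-W_k$ too, and Lemma \ref{lem:sep} gives $K_V(s)\subset K(s)$. The proof that $K(s)\subset K_V(s)$ is unchanged if $Y_k$ counts only the jets with a positive sign. Hence $\bar H=F$.

It remains to compute the covariance. Distinct points do not contribute to it, because of the random signs. By Mecke's formula, a family of pieces $W$ whose kept points have intensity $\lambda$ contributes $(2\pi)^{-d}\lambda\,\expE\abs{\widehat W(\xi)}^2$ to the spectral density in (\ref{spectrum}). For the jets of level $k$ this is $e^{-\Lambda'}\abs{\xi}^2\varphi_k(\xi)$. For an eddy $W$ of level $j$, we use $\expE\abs{\mathsf J\xi}^2=2\abs{\xi}^2/d$ and average over $\vartheta$ and $q$ to find
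\begin{align*}
(2\pi)^{-d}\,\expE\abs{\widehat W(\xi)}^2&=\frac{2a_j^2\abs{\xi}^2}{d\,m_j}\int\frac{r_j^d}{4}\big(\Theta_{r_j}(\xi-q)+\Theta_{r_j}(\xi+q)\big)\psi_j(q)\,dq\\
&=\frac{a_j^2r_j^d}{d\,m_j}\,\abs{\xi}^2\,(\psi_j*\Theta_{r_j})(\xi).
\end{align*}
Multiplying by the intensity $e^{-\Lambda'}\delta_jr_j^{-d}$ gives $\frac12\abs{\xi}^2\,\psi_j*\Theta_{r_j}$. By Lemma \ref{lem:decomp} and (\ref{psi0}), the sum of all the contributions is $\abs{\xi}^2\varphi(\xi)$. \qed

\pf{Lemma \ref{lem:decomp}} Let $\mathcal C$ be the class of radial functions $\psi$ for which $\psi/\varphi$ is uniformly continuous and lies between two positive constants. For $\psi\in\mathcal C$,
\[
\frac{(\psi*\Theta_r)(\xi)}{\varphi(\xi)}=\int\frac{\psi}{\varphi}(\xi-q)\,\frac{\varphi(\xi-q)}{\varphi(\xi)}\,\Theta_r(q)\,dq.
\]
The function $\Theta_1$ decays faster than any power. By (\ref{phicond}) and (\ref{temper}), the $\xi$-gradient of $\varphi(\xi-q)/\varphi(\xi)$ is bounded by $2\gamma(1+\abs{q})^\gamma$. So the right side is uniformly continuous in $\xi$. By (\ref{temper}), it converges uniformly to $\psi/\varphi$ as $r\to\infty$. Given $\psi_j\in\mathcal C$, we can therefore choose $r_j\ge1$ such that
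\[
\tfrac12\psi_j\le\psi_j*\Theta_{r_j}\le\tfrac32\psi_j.
\]
Then $\psi_{j+1}=\psi_j-\frac12\psi_j*\Theta_{r_j}$ satisfies $\frac14\psi_j\le\psi_{j+1}\le\frac34\psi_j$, and it belongs to $\mathcal C$. By induction $\psi_j\le(3/4)^j\varphi$, and the series telescopes to $\psi_0$. \qed

\end{document}
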